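# Diagonal dimension of hypersurfaces and products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the diagonal dimension of a smooth complex hypersurface of dimension $n$ and degree at least $n+2$ is $2n$ if the hypersurface is very general, and $n+1$ if it is a Fermat hypersurface. We also show that the square of a curve of positive genus has diagonal dimension three if the curve is defined over a number field, and four otherwise. The upper bounds come from the maximal grading of Brieskorn-Pham polynomials.

## 1 Introduction

For an object $G$ of a triangulated category, let $\langle G\rangle_1$ be its closure under finite sums, shifts and summands. Let $\langle G\rangle_{k+1}$ consist of the summands of cones of morphisms from $\langle G\rangle_1$ to $\langle G\rangle_k$. The *diagonal dimension* $\operatorname{Ddim}X$ of a smooth complex projective variety $X$ is the least $e$ such that

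$$\mathcal O_\Delta\in\langle F\boxtimes G\rangle_{e+1}\subset D^b\operatorname{coh}(X\times X)$$

for some $F,G\in D^b\operatorname{coh}X$. It was introduced by Ballard and Favero [2], and measures the length of the shortest analogue of Beilinson's resolution of the diagonal. It bounds the Rouquier dimension from above, and the arguments of Rouquier [20] give

$$n\le \operatorname{Ddim}X\le 2n,\qquad n=\dim X. \tag{1.1}$$

The lower bound is attained by projective spaces and, more generally, by toric varieties [9, 11]. Elagin and Lunts [8] expected it to be strict for most varieties, and Olander [18] proved their conjecture that every curve of positive genus attains the upper bound. This leaves two questions for $n\ge2$. Is the upper bound ever attained? Is it attained by every Calabi-Yau or general type hypersurface, as it is for plane curves? To our knowledge both have remained open; see [7, 16] for further work on this invariant.

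Our main result answers the first question affirmatively and the second negatively. A hypersurface in $\mathbb P^{n+1}$ is said to be *very general* if the coefficients of its equation are algebraically independent over $\mathbb Q$. It is a *Delsarte hypersurface* if its equation has exactly $n+2$ monomials and their exponent vectors are linearly independent. Fermat hypersurfaces are the basic examples. We assume $n\ge1$ throughout.

**Theorem 1.1.** *Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $d\ge n+2$.*

1. *If $X$ is very general, then $\operatorname{Ddim}X=2n$.*
2. *If $X$ is a Delsarte hypersurface, then $\operatorname{Ddim}X=n+1$.*

For products of curves, the same difference is governed by the field of definition:

**Theorem 1.2.** *Let $X$ be a product of $n$ curves of positive genus, or an abelian variety of dimension $n$.*

1. *If none of the curves is defined over $\overline{\mathbb Q}$, or if $X$ is a very general principally polarized abelian variety, then $\operatorname{Ddim}X=2n$.*
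2. *If all the curves, or the abelian variety, are defined over $\overline{\mathbb Q}$, then*
$$n+1\le\operatorname{Ddim}X\le n+\lceil n/5\rceil .$$

Taking $n=2$, one obtains a categorical companion to Belyi's theorem:

**Corollary 1.3.** *For a smooth projective curve $C$ of positive genus, one has*

$$\operatorname{Ddim}(C\times C)=\begin{cases}3&\text{if $C$ is defined over }\overline{\mathbb Q},\\ 4&\text{otherwise.}\end{cases}$$

In particular, the diagonal dimension is neither upper nor lower semicontinuous in smooth projective families.

The value $2n$ comes from a general estimate. A derivation $\partial$ of the field $\mathbb C$ gives a ring homomorphism $c\mapsto c+\epsilon\,\partial c$ to the dual numbers. Base change along it is a first order deformation $X_\partial$ of $X$, whose Kodaira-Spencer class will be denoted by $\xi_\partial\in H^1(X,T_X)$.

**Theorem 1.4.** *Let $X$ be a smooth projective variety. If $\xi_\partial^k\ne0$ in $H^k(X,\Lambda^kT_X)$ for some $\partial$, then $\operatorname{Ddim}X\ge2k$.*

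The upper bounds start from the work of Futaki and Ueda [10]. They grade a Brieskorn-Pham polynomial by the largest possible abelian group and obtain an exceptional collection which is a tensor product of type $A$ quivers. They then generate all its grading shifts by filtering the modules $\mathbb C[x_i]/(x_i^a)$. We apply these filtrations on the associated stack and keep track of the cohomological shifts that occur. This controls the Serre functor precisely enough to improve the bound $n+2$, given by the tensor product alone, to the optimal $n+1$.

Exceptional collections on these stacks are known [12, 14]. Ballard, Favero and Katzarkov [3] used the tensor product description and finite covers to bound Rouquier dimensions of Fermat hypersurfaces. Proposition 2.1 below extends the estimate of [2] from tilting objects to the silting objects of Aihara and Iyama [1]. The use of transcendental parameters for lower bounds on dimensions appears in work of Oppermann [19].

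We do not determine the exact value for Fano hypersurfaces, or in Theorem 1.2(2) for $n\ge6$. We also do not know whether every variety over $\overline{\mathbb Q}$ satisfies $\operatorname{Ddim}X\le n+1$.

Section 2 bounds the diagonal dimension in terms of an exceptional collection, and Section 3 applies this to Brieskorn-Pham stacks. Section 4 transfers upper bounds from one variety to another. The lower bounds, including Theorem 1.4, are proved in Section 5. Theorems 1.1 and 1.2 are deduced in Section 6.

## 2 The defect of an exceptional collection

All functors are derived. Let $Y$ be a smooth Deligne-Mumford stack of dimension $n$ with projective coarse space, and define $\operatorname{Ddim}Y$ as for a variety. Let $(E_1,\dots,E_r)$ be a full exceptional collection on $Y$, ordered so that $\operatorname{Hom}^*(E_i,E_j)=0$ for $i>j$.

Choose real numbers $\phi_i$, called *phases*. For $t\in\mathbb R$, let $\mathcal U_t$ be the closure under extensions of the zero object and the objects

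$$E_i[k],\qquad \phi_i+k\ge t .$$

These subcategories decrease with $t$ and satisfy $\mathcal U_t[1]=\mathcal U_{t+1}$. We say that the collection has *defect at most* $\delta\ge0$ if

$$E_i\otimes\omega_Y^{-1}\in\mathcal U_{\phi_i-\delta},\qquad i=1,\dots,r.$$

Equivalently, $\mathcal U_t\otimes\omega_Y^{-1}\subset\mathcal U_{t-\delta}$ for all $t$.

The box product of two full exceptional collections is a full exceptional collection. If we add the phases, then $\mathcal U_s\boxtimes\mathcal U_t\subset\mathcal U_{s+t}$. Hence defects at most $\delta$ and $\delta'$ give defect at most $\delta+\delta'$ on the product.

**Proposition 2.1.** *If $Y$ has a full exceptional collection of defect at most $\delta$, then $\operatorname{Ddim}Y\le n+\lceil\delta\rceil$.*

*Proof.* Shifting the objects together with their phases, we may assume $0\le\phi_i<1$. We first construct a generator $P\in\mathcal U_0$ such that

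$$\operatorname{Hom}(P,\mathcal U_1)=0. \tag{2.1}$$

Start with $P_i=E_i$, which has no morphisms to $E_j[k]$ for $j\le i$ and $k>0$. For $j=i+1,\dots,r$ in turn, replace $P_i$ by the fiber of

$$P_i\to\bigoplus_{k>0}\operatorname{Hom}(P_i,E_j[k])^\vee\otimes E_j[k].$$

Since $E_j$ is exceptional, the new object has no morphisms to $E_j[k]$ for $k>0$. Its morphisms to shifts of $E_1,\dots,E_{j-1}$ are unchanged. It is an extension of the old object by copies of $E_j[k-1]$ with $k>0$, so it remains in $\mathcal U_0$. The sum $P$ of the resulting objects $P_i$ satisfies (2.1). It generates, because $P_i$ agrees with $E_i$ modulo $E_{i+1},\dots,E_r$.

Put $Q=P^\vee\boxtimes P$ and $e=n+\lceil\delta\rceil$. Then $Q$ generates $D^b\operatorname{coh}(Y\times Y)$. By (2.1) and the Künneth formula,

$$\operatorname{Hom}(Q,Q[k])=0,\qquad \operatorname{Hom}(Q,\mathcal O_\Delta[k])=\operatorname{Hom}(P,P[k])=0$$

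for $k>0$. Duality for the diagonal gives

$$\operatorname{Hom}(\mathcal O_\Delta,Q[k])=\operatorname{Hom}(P,P\otimes\omega_Y^{-1}[k-n])=0\qquad\text{for }k>e, \tag{2.2}$$

since the last object lies in $\mathcal U_{k-n-\delta}\subset\mathcal U_1$.

Define $N_0=\mathcal O_\Delta$ and

$$N_{j+1}=\operatorname{Cone}\bigl(\operatorname{Hom}(Q[j],N_j)\otimes Q[j]\to N_j\bigr).$$

Induction on $j$ shows that $\operatorname{Hom}(Q[k],N_j)=0$ for $k<j$. As $\mathcal O_\Delta$ is built from finitely many shifts of $Q$, one has $\operatorname{Hom}(\mathcal O_\Delta,N_j)=0$ for large $j$. By (2.2), the map

$$\operatorname{Hom}(\mathcal O_\Delta,N_j)\to\operatorname{Hom}(\mathcal O_\Delta,N_{j+1})$$

is injective for $j>e$. The morphism $\mathcal O_\Delta\to N_{e+1}$ therefore vanishes. Thus $\mathcal O_\Delta$ is a summand of its fiber, which lies in $\langle Q\rangle_{e+1}$. $\square$

## 3 Exceptional collections on Brieskorn-Pham stacks

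Let $\boldsymbol p=(p_1,\dots,p_{n+2})$ be a sequence of integers greater than one. Let $L$ be the abelian group with generators $\vec x_1,\dots,\vec x_{n+2},\vec c$ and relations $p_i\vec x_i=\vec c$. The ring

$$A=\mathbb C[x_1,\dots,x_{n+2}]/(x_1^{p_1}+\dots+x_{n+2}^{p_{n+2}})$$

is $L$-graded, and we put

$$Y=Y_{\boldsymbol p}=[(\operatorname{Spec}A\setminus0)/\operatorname{Hom}(L,\mathbb C^\times)] .$$

The line bundles $\mathcal O(\vec l)$ for $\vec l\in L$ generate $D^b\operatorname{coh}Y$, and

$$\omega_Y=\mathcal O(\vec c-\vec x_1-\dots-\vec x_{n+2}).$$

The functions $y_i=x_i^{p_i}$ define the coarse moduli map $\pi:Y\to\mathbb P^n=\{\sum y_i=0\}$. It exhibits $Y$ as the root stack along the hyperplanes $H_i=\{y_i=0\}$. The functor $\pi_*$ is exact, and

$$\pi_*\mathcal O\Bigl(\sum l_i\vec x_i\Bigr)=\mathcal O\Bigl(\sum\lfloor l_i/p_i\rfloor H_i\Bigr), \tag{3.1}$$

with multiplication by $x_i$ inducing the natural inclusions.

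Put $K_i^0=\mathcal O$. For $1\le a\le p_i-1$, let

$$K_i^a=\bigl\{\mathcal O((a-1)\vec x_i)\xrightarrow{x_i}\mathcal O(a\vec x_i)\bigr\}$$

in degrees $-1$ and $0$. For $j\in\mathbb Z$ and $\boldsymbol a=(a_i)$ with $0\le a_i<p_i$, define

$$E_{\boldsymbol a,j}=K_1^{a_1}\otimes\dots\otimes K_{n+2}^{a_{n+2}}\otimes\mathcal O(-j\vec c),\qquad m(\boldsymbol a)=n-\#\{i\mid a_i\ne0\}.$$

This complex is acyclic if $m=m(\boldsymbol a)$ is negative. Otherwise it is a line bundle on a substack lying over $\bigcap_{a_i\ne0}H_i\cong\mathbb P^m$. The Koszul complex on $\mathbb P^m$ then gives exact sequences

$$0\to E_{\boldsymbol a,j+m+1}\to E_{\boldsymbol a,j+m}^{\oplus(m+1)}\to\dots\to E_{\boldsymbol a,j+1}^{\oplus(m+1)}\to E_{\boldsymbol a,j}\to0. \tag{3.2}$$

The line bundle $\mathcal O(a\vec x_i)$ has a filtration with quotients $K_i^0,\dots,K_i^a$. This is the counterpart of the filtration in [10, Lemma 4.2]. Taking tensor products, one finds that

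$$\mathcal O\Bigl(\sum a_i\vec x_i-j\vec c\Bigr)\text{ is an iterated extension of the }E_{\boldsymbol b,j}\text{ with }0\le b_i\le a_i. \tag{3.3}$$

**Lemma 3.1.** *The objects $E_{\boldsymbol a,j}$ with $0\le j\le m(\boldsymbol a)$ form a full exceptional collection, when ordered by decreasing $\sum a_i$ and then by decreasing $j$.*

*Proof.* Formula (3.1) gives

$$\pi_*\bigl((K_i^a)^\vee\otimes K_i^b\bigr)=\begin{cases}\mathcal O&a=b=0,\\ \mathcal O_{H_i}&a=b\ge1,\\ \mathcal O_{H_i}[-1]&b=a-1,\\0&\text{otherwise.}\end{cases}$$

It also shows that $\pi_*(E_{\boldsymbol a,0}^\vee\otimes E_{\boldsymbol b,0})$ is the tensor product of these complexes over $i$. Hence $\operatorname{Hom}^*(E_{\boldsymbol a,j},E_{\boldsymbol b,j'})$ vanishes unless $b_i\le a_i$ for all $i$, and

$$\operatorname{Hom}^*(E_{\boldsymbol a,j},E_{\boldsymbol a,j'})=H^*(\mathbb P^{m(\boldsymbol a)},\mathcal O(j-j')).$$

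So the collection is exceptional. It generates every $E_{\boldsymbol a,j}$ by (3.2), and then every $\mathcal O(\vec l)$ by (3.3). $\square$

**Proposition 3.2.** *Put $\theta=n/(n+1)$ and give $E_{\boldsymbol a,j}$ the phase $-j\theta$. Then the collection of Lemma 3.1 has defect at most $\theta$. In particular, $\operatorname{Ddim}Y_{\boldsymbol p}\le n+1$.*

*Proof.* We claim that

$$E_{\boldsymbol a,j}\in\mathcal U_{-\theta\max(j,0)}\qquad\text{for all }j\in\mathbb Z. \tag{3.4}$$

We may assume $m=m(\boldsymbol a)\ge0$. The claim holds by definition for $0\le j\le m$.

For $j<0$, the sequence (3.2) expresses $E_{\boldsymbol a,j}$ as an iterated extension of the objects $E_{\boldsymbol a,j+s}[s-1]$ with $1\le s\le m+1$. Since $\max(j+s,0)\le s-1$, they lie in $\mathcal U_0$ by descending induction.

For $j>m$, the sequence expresses $E_{\boldsymbol a,j}$ as an iterated extension of the objects $E_{\boldsymbol a,j-s}[1-s]$ with $1\le s\le m+1$. Here $j-s\ge0$ and

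$$1-s-(j-s)\theta=-j\theta+1-\frac{s}{n+1}\ge-j\theta,$$

so ascending induction completes the proof of (3.4).

By (3.3) and (3.4), one has $\mathcal O(\sum l_i\vec x_i-j\vec c)\in\mathcal U_{-j\theta}$ whenever $j$ and all the $l_i$ are non-negative. Now $E_{\boldsymbol a,j}\otimes\omega_Y^{-1}$ is a complex in non-positive degrees whose terms are sums of line bundles

$$\mathcal O\Bigl(\sum l_i\vec x_i-(j+1)\vec c\Bigr),\qquad l_i\ge0.$$

For $j\ge0$ it therefore lies in $\mathcal U_{-j\theta-\theta}$. The last assertion follows from Proposition 2.1. $\square$

For curves this gives defect $1/2$. One family of weights does better.

**Proposition 3.3.** *For any $p\ge2$, the stack $Y_{(2,3,p)}$ has a full exceptional collection of defect at most $1/5$.*

*Proof.* Put $\vec h=\vec x_1-\vec x_2$, so that

$$\vec x_1=3\vec h,\qquad \vec x_2=2\vec h,\qquad p\vec x_3=6\vec h,\qquad \omega_Y=\mathcal O(\vec h-\vec x_3).$$

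Let $M_j=\mathcal O(-j\vec h)$ and $S_a=K_3^a$ for $1\le a\le p-1$. Since $x_1/x_2$ is invertible along $x_3=0$, one has $S_a(\vec h)\cong S_a$. Thus $\operatorname{Hom}^*(M_j,S_a)=\operatorname{Hom}^*(\mathcal O,S_a)=0$. By (3.1), one has $\pi_*M_j\cong\mathcal O_{\mathbb P^1}(-1)$ for $1\le j\le4$. Together with Lemma 3.1, this shows that

$$(S_{p-1},\dots,S_1,M_4,\dots,M_0)$$

is exceptional. The Koszul complex of $x_1,x_2$ gives

$$0\to M_{j+5}\to M_{j+3}\oplus M_{j+2}\to M_j\to0. \tag{3.5}$$

The collection therefore generates all $M_j$, and hence all $M_j(a\vec x_3)$ with $0\le a<p$. So it is full.

Give $M_j$ the phase $-j/5$ and $S_a$ the phase $-1/5$. By (3.5), the object $M_5$ is an extension of $M_2\oplus M_3$ by $M_0[-1]$, and so lies in $\mathcal U_{-1}$. For $0\le j\le4$, the line bundle $M_j\otimes\omega_Y^{-1}=M_{j+1}(\vec x_3)$ is an extension of $S_1$ by $M_{j+1}$. It lies in $\mathcal U_{-(j+1)/5}$, as required.

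It remains to show $S_a\otimes\omega_Y^{-1}\in\mathcal U_{-2/5}$. For $a<p-1$ this object is $S_{a+1}$. For $a=p-1$ it is the cone of

$$\mathcal O((p-1)\vec x_3)\to M_{-6}.$$

The source lies in $\mathcal U_{-1/5}$, being filtered by $M_0$ and the $S_a$. For $j<0$, the sequence (3.5) builds $M_j$ from $M_{j+2}$, $M_{j+3}$ and $M_{j+5}[1]$. The objects $M_0,M_1,M_2,M_3[1],M_4[1]$ lie in $\mathcal U_{-2/5}$, so descending induction gives $M_j\in\mathcal U_{-2/5}$ for all $j<0$. Hence the cone lies in $\mathcal U_{-2/5}$. $\square$

## 4 Quotients and correspondences

**Lemma 4.1.** *If a finite group $\Gamma$ acts on a smooth projective variety $X$, then $\operatorname{Ddim}X\le\operatorname{Ddim}[X/\Gamma]$.*

*Proof.* Pull-back to $X\times X$ preserves box products. It takes $\mathcal O_\Delta$ to the sum of the structure sheaves of the graphs of the elements of $\Gamma$, and one of these graphs is the diagonal. $\square$

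The hypothesis of the next proposition is the one defining Voisin's K-correspondences [22].

**Proposition 4.2.** *Let $a:V\to X'$ and $b:V\to X$ be surjective morphisms of smooth projective varieties of dimension $n$. If their ramification divisors satisfy $R_a\le R_b$, then $\operatorname{Ddim}X\le\operatorname{Ddim}X'$.*

*Proof.* Write $\omega_a=\mathcal O(R_a)$ and $\omega_b=\mathcal O(R_b)$ for the relative canonical bundles, and put

$$N=(a\times a)^*\mathcal O_{\Delta_{X'}}\otimes\operatorname{pr}_2^*\omega_a .$$

The operations producing $(b\times b)_*N$ from $\mathcal O_{\Delta_{X'}}$ are exact and preserve box products. It therefore suffices to show that $\mathcal O_{\Delta_X}$ is a summand of $(b\times b)_*N$.

Let $\rho:(a\times a)^*\mathcal O_{\Delta_{X'}}\to\mathcal O_{\Delta_V}$ be the restriction. Since $\mathcal O_\Delta^\vee=\Delta_*\omega^{-1}[-n]$, suitable twists of $\rho^\vee$ and $\rho$ give

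$$\mathcal O_{\Delta_V}\to N\to\Delta_*\omega_a.$$

The composite is a section of $\omega_a$. Near a point of the diagonal where $a$ is étale, $\rho$ is an isomorphism and this section is the determinant of the induced map between the normal bundles of the diagonals. Hence it is the Jacobian of $a$. Multiplication by a section with divisor $R_b-R_a$ turns it into the Jacobian of $b$.

Pushing forward and using the Grothendieck trace, we obtain

$$\mathcal O_{\Delta_X}\to\Delta_*b_*\mathcal O_V\to(b\times b)_*N\to\Delta_*b_*\omega_b\to\mathcal O_{\Delta_X}.$$

The composite is a scalar. On the open set over which $b$ is finite étale it equals $\deg b$, which is non-zero. $\square$

**Corollary 4.3.** *Let $f:X'\dashrightarrow X$ be a dominant rational map of smooth projective varieties of the same dimension. If $f$ is a morphism or $K_X$ is nef, then $\operatorname{Ddim}X\le\operatorname{Ddim}X'$.*

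*Proof.* In the first case take $a=\operatorname{id}$ and $b=f$. In the second, resolve $f$ by a birational morphism $a:V\to X'$ and put $b=f\circ a$. The divisor $R_a-R_b\sim b^*K_X-a^*K_{X'}$ is $a$-nef, and $a_*(R_b-R_a)=a_*R_b$ is effective. The negativity lemma [15, Lemma 3.39] says that $R_b-R_a$ is then effective. $\square$

## 5 Lower bounds from Hochschild theory

**Proposition 5.1.** *If $X$ is a smooth projective variety of dimension $n\ge1$ with $H^0(X,\omega_X)\ne0$, then $\operatorname{Ddim}X\ge n+1$.*

*Proof.* Suppose otherwise. After enlarging the objects in the definition, we have $\mathcal O_\Delta\in\langle G^\vee\boxtimes G\rangle_{n+1}$ for a generator $G$. Let $\mathcal A$ be a cofibrant model of its differential graded endomorphism algebra. Then the bimodule $\mathcal A$ lies in $\langle\mathcal A\otimes\mathcal A\rangle_{n+1}$.

Let $B$ be the bar resolution of $\mathcal A$, and let $B_k\subset B$ be spanned by the tensors of bar length less than $k$. The standard contraction of $B$ raises length by one, so each map $B/B_k\to B/B_{k+1}$ is zero on cohomology. By the ghost lemma [20], a composite of $n+1$ such maps vanishes if its source lies in $\langle\mathcal A\otimes\mathcal A\rangle_{n+1}$. Hence $B\to B/B_{n+1}$ is zero in the derived category. Tensoring with the diagonal bimodule shows that every class in $HH_*(\mathcal A)$ is represented by a cycle of length at most $n$.

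Let $K$ be the function field of $X$ and $W$ the cohomology of the generic fiber of $G$. Restriction gives a morphism $\mathcal A\to\mathcal B=\operatorname{End}_K(W)$, where $\mathcal B$ has zero differential. By Morita invariance and the Hochschild-Kostant-Rosenberg (HKR) theorem, the induced map

$$HH_n(\mathcal A)=H^0(X,\omega_X)\to HH_n(\mathcal B)=\Omega^n_{K/\mathbb C}$$

is the restriction of forms, which is non-zero. Moreover, $HH_*(\mathcal B)$ is graded by length, and $HH_n(\mathcal B)$ is concentrated in length $n$.

Choose a cycle of length at most $n$ with non-zero image in $HH_n(\mathcal B)$. Its component of length $n$ defines a Hochschild cycle of the finite-dimensional graded algebra $R=H^*(\mathcal A)$, with the same image. So $HH_n(R)\to HH_n(\mathcal B)$ is non-zero.

Let $J$ be the radical of $R$. The image of $R$ lies in the block triangular algebra $\mathcal P\subset\mathcal B$ preserving the flag $(J^iW)_i$. Projection from a block triangular algebra to its diagonal blocks is an isomorphism on Hochschild homology [17, Theorem 1.2.15]. The map from $R$ to the diagonal blocks factors through $R/J$. This is a product of graded matrix algebras over $\mathbb C$, so $HH_n(R/J)=0$. Thus $HH_n(R)\to HH_n(\mathcal P)$ vanishes, a contradiction. $\square$

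Now we prove Theorem 1.4. We use two known facts about the Atiyah class $\operatorname{at}(M):M\to M\otimes\Omega^1[1]$.

- A perfect complex $M$ on a smooth projective variety extends to the first order deformation with Kodaira-Spencer class $\zeta$ if and only if $(\operatorname{id}\otimes\zeta)\circ\operatorname{at}(M)\in\operatorname{Ext}^2(M,M)$ vanishes [13].
- Let $\alpha:\mathcal O_\Delta\to\Delta_*\Omega_X^1[1]$ be the class of the first infinitesimal neighborhood of the diagonal. Contraction with $\exp\alpha$ is the HKR isomorphism from $\bigoplus H^p(X,\Lambda^qT_X)$ to $\operatorname{Ext}^*(\mathcal O_\Delta,\mathcal O_\Delta)$ [5, Section 4].

*Proof of Theorem 1.4.* Put $\xi=\xi_\partial$. The deformation $X_\partial\times X$ of $X\times X$ has class $\operatorname{pr}_1^*\xi$. Its obstruction classes

$$o_M=(\operatorname{id}\otimes\operatorname{pr}_1^*\xi)\circ\operatorname{at}(M):M\to M[2]$$

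are natural in $M$ and commute with shifts up to sign. Fix $F,G\in D^b\operatorname{coh}X$.

We first show that $o$ vanishes on $\langle F\boxtimes G\rangle_2$. The projection $r:X_\partial\to X$ is a morphism of schemes which restricts to the identity on $X$. It need not be $\mathbb C$-linear, but $r^*$ still extends every object and every morphism of $D^b\operatorname{coh}X$ to $X_\partial$.

Let $u$ be a morphism between finite sums of shifts of $F\boxtimes G$. By the Künneth formula, each component of $u$ can be written as $\sum_i f_i\boxtimes g_i$. Choose such expressions. The morphisms $\sum_i r^*f_i\boxtimes g_i$ extend $u$ to $X_\partial\times X$. The cone of $u$ therefore extends, so $o$ vanishes on it and on its summands.

Next consider a triangle $M'\to M\to M''$ with $o_{M'}=0$ and $o^{k-1}_{M''}=0$. By naturality, $o_M$ factors through a morphism $v:M''\to M[2]$. Naturality again gives $o^{k-1}\circ v=v\circ o^{k-1}=0$, and hence $o_M^k=0$. By induction, $o^k$ vanishes on $\langle F\boxtimes G\rangle_{2k}$.

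Finally, the component of $\operatorname{at}(\mathcal O_\Delta)$ along $\operatorname{pr}_1^*\Omega_X^1$ is $\pm\alpha$. Indeed, if $d_1$ denotes differentiation in the first variable, then $h\mapsto(h|_\Delta,d_1h|_\Delta)$ identifies $\mathcal O/\mathcal I_\Delta^2$ with the sheaf of first jets of $\mathcal O_\Delta$ in that variable. So $o^k_{\mathcal O_\Delta}$ is, up to sign, the contraction of $\alpha^k$ with $\xi^{\otimes k}$. The class $\xi^{\otimes k}\in H^k(X,T_X^{\otimes k})$ is alternating because $\xi$ has odd degree. Hence $o^k_{\mathcal O_\Delta}$ is a non-zero multiple of the HKR image of $\xi^k$, and does not vanish. This proves $\mathcal O_\Delta\notin\langle F\boxtimes G\rangle_{2k}$. $\square$

## 6 Hypersurfaces, products of curves and abelian varieties

*Proof of Theorem 1.1.* (1) Let $f$ be the equation of $X$, so that $X_\partial$ is defined by $f+\epsilon\,\partial f$. Since the coefficients of $f$ are algebraically independent, every form $g$ of degree $d$ equals $\partial f$ for some $\partial$.

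Let $R$ be the Jacobian ring of $f$. It is non-zero exactly in degrees $0,\dots,\sigma$, where $\sigma=(n+2)(d-2)$. By [6], one has

$$H^{n-q,q}_{\mathrm{prim}}(X)\cong R_{(q+1)d-n-2},$$

and contraction with $\xi_\partial$ is multiplication by $g$ up to a non-zero constant.

Put $s=d-n-2\ge0$, so that $s+nd=\sigma-s$. The space $R_{\sigma-s}$ is non-zero, and by polarization it is spanned by the subspaces $g^nR_s$. For some $\partial$, contraction with $\xi_\partial^n$ is therefore non-zero on $H^{n,0}(X)$. Theorem 1.4 and (1.1) give $\operatorname{Ddim}X=2n$.

(2) The lower bound is Proposition 5.1. The quotient stack of the Fermat hypersurface $X_e$ of degree $e\ge2$ by $\mu_e^{n+2}/\mu_e$ is $Y_{(e,\dots,e)}$. Lemma 4.1 and Proposition 3.2 give $\operatorname{Ddim}X_e\le n+1$.

Every Delsarte hypersurface is dominated by a Fermat hypersurface, as observed by Shioda [21]. Rescale the variables so that the equation is $\sum_i\prod_jx_j^{a_{ij}}$, and choose $e$ such that $(b_{jk})=e\,(a_{ij})^{-1}$ is integral. All row sums of $(b_{jk})$ equal $e/d$. The substitution $x_j=\prod_kz_k^{b_{jk}}$ turns the equation into $\sum_i z_i^e$, and so defines a dominant rational map $X_e\dashrightarrow X$. Since $K_X$ is nef, Corollary 4.3 gives $\operatorname{Ddim}X\le n+1$. $\square$

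*Proof of Theorem 1.2.* (1) Let $C$ be a curve which is not defined over $\overline{\mathbb Q}$, and spread it out over a smooth $\overline{\mathbb Q}$-variety $S$. The map from $S$ to moduli is non-constant, so the Kodaira-Spencer map is non-zero at the generic point. Derivations of $\overline{\mathbb Q}(S)$ extend to $\mathbb C$. Hence the linear map $\partial\mapsto\xi_\partial(C)$ is non-zero.

For $X=C_1\times\dots\times C_n$, we can therefore choose one $\partial$ with $\xi_i=\xi_\partial(C_i)\ne0$ for all $i$. Then

$$\xi_\partial(X)^n=n!\,\xi_1\boxtimes\dots\boxtimes\xi_n\ne0.$$

Suppose instead that $X$ is a principally polarized abelian variety whose moduli point is generic over $\overline{\mathbb Q}$. The classes $\xi_\partial$ fill the tangent space to moduli, which consists of the symmetric maps $H^{1,0}\to H^{0,1}$. The $n$-th power of such a class is a non-zero multiple of its determinant, so $\xi_\partial^n\ne0$ for some $\partial$. In both cases Theorem 1.4 and (1.1) apply.

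(2) The lower bound is Proposition 5.1. By Belyi's theorem [4], a curve $C_i$ over $\overline{\mathbb Q}$ has a finite map to $\mathbb P^1$ which is unramified outside $\{0,1,\infty\}$. Compose it with the quotient of $\mathbb P^1$ by the symmetric group permuting these points. The composite has three branch points. All ramification indices over the first equal two, and all those over the second equal three.

The Galois closure $\widetilde C_i$ of this cover, with group $\Gamma_i$, thus has ramification indices $(2,3,p_i)$ for some $p_i\ge2$. Hence

$$[\widetilde C_i/\Gamma_i]\cong Y_{(2,3,p_i)}.$$

By Proposition 3.3, the product of these stacks has a full exceptional collection of defect at most $n/5$. Corollary 4.3, Lemma 4.1 and Proposition 2.1 now give

$$\operatorname{Ddim}\prod_iC_i\le\operatorname{Ddim}\prod_i\widetilde C_i\le\operatorname{Ddim}\prod_iY_{(2,3,p_i)}\le n+\lceil n/5\rceil.$$

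If $X$ is an abelian variety over $\overline{\mathbb Q}$, choose a smooth curve $C\subset X$ over $\overline{\mathbb Q}$ which is a complete intersection of very ample divisors. The sum map $C^n\to X$ is surjective, and Corollary 4.3 gives the same bound for $X$. $\square$
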